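\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{\vskip-40pt Independent Measuring Devices and\\ Exact Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
It has been argued that conservation laws hold in each outcome of a quantum
measurement once the preparation apparatus is counted. Existing proofs treat a
single charge and refer all the devices to one common frame. I remove both
restrictions. For every connected Lie group there are arbitrarily well localized
states of an ideal reference body with the following property: any number of
uncorrelated bodies, used as frames for any preparations and measurements,
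conserve the distribution of every total charge exactly in every outcome. This
covers all components of momentum and angular momentum at once, and it leads to a
proof of a conjecture of Collins and Popescu on noncommuting charges. For compact
groups the states can attain the uncertainty bound asymptotically, so exact
conservation costs no extra charge fluctuation to leading order. It does
constrain the tails. Three oriented bodies, or two identical ones, can conserve
angular momentum $q$ in every outcome with tails $e^{-c|q|^\alpha}$ for any
$\alpha<1$, but not for $\alpha=1$.
\end{abstract}

\section{Introduction}

In a typical quantum experiment one device prepares a target and a second device
measures it. The target leaves with a momentum and an angular momentum that
depend on the outcome, and one can ask whether the devices make up the difference
in each run. Gillis \cite{Gillis} has argued that they always do. Preparation
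entangles the target with the apparatus, so selecting an outcome also selects a
slightly changed state of the apparatus. He supports the claim with a
beam-splitter example and an analogy with decay processes.

The strongest existing results concern angular momentum on a circle. Aharonov,
Popescu and Rohrlich \cite{APR} analyzed one experiment and conjectured that
conservation holds in every individual case. Collins and Popescu \cite{CP} proved
it when the target is prepared relative to a frame and its angular momentum is
then measured. Collins, Moreira Ferrera, Paiva and Popescu \cite{CFPP} showed
that it can fail for two uncorrelated frames, and restored it by including a
common frame that prepared both. Noncommuting charges were left as a conjecture
in \cite{CP}: in a measurement of $J_z$ the preparer should supply the $z$
component, while the measuring device exchanges the $x$ and $y$ components. Okon,
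Sudarsky and Wiedemann \cite{OSW} have recently objected that there is no
prescription for compensating several noncommuting charges together.

We first need to say what is to be conserved. Let the symmetry group $G$ be a
connected Lie group of dimension $d$. It acts on the whole system by unitaries
$U(g)$, whose generators are the total charges ($\hbar=1$). Let $\Psi$ be the
initial state, $\Psi_x$ the unnormalized branch with outcome $x$, and
$p_x=\|\Psi_x\|^2$. I will say that the charges are \emph{conserved in the
outcome} $x$ if
\begin{equation}\label{def}
\langle\Psi_x|U(g)|\Psi_x\rangle=p_x\,\langle\Psi|U(g)|\Psi\rangle
\qquad\text{for all } g\in G .
\end{equation}
Every total charge, and every function of the charges such as $\mathbf J^2$, then
has the same distribution in the branch as it had initially. On the circle this
is the criterion of \cite{CP,CFPP}. It implies the equality of mean values that
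Gillis asks for.

Section 2 constructs, for every $G$, uncorrelated devices that satisfy
\eqref{def} in all experiments for which they serve as frames. Section 3 proves
the Collins--Popescu conjecture, finds the optimal cost of exact conservation,
and shows that a large class of familiar device states cannot achieve it.

\section{Relative Placement, Independence, and Conservation}

The difficulty already appears in an interferometer whose two beam-splitters are
separate bodies on a line, at positions $y_1$ and $y_2$. Suppose that one
detector fires with probability $\frac12(1+\sin\kappa r)$, where $r=y_1-y_2$. Let
the bodies be in independent centered Gaussian states, with symmetrized
position--momentum covariances $\gamma_1$ and $\gamma_2$. The total momentum $P$
commutes with $r$, and the two are jointly Gaussian with covariance
$\gamma_1-\gamma_2$. If $r$ has variance $\sigma^2$, Gaussian integration by
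parts shows that a click shifts the mean total momentum by
\begin{equation}
\Delta\langle P\rangle=(\gamma_1-\gamma_2)\,\kappa\,e^{-\kappa^2\sigma^2/2}.
\end{equation}
At fixed $\sigma$ this can be arbitrarily large. So conservative interactions
alone do not secure Gillis's conclusion, even for means. The click carries
information about $r$, and $r$ is correlated with $P$. When $\gamma_1=\gamma_2=0$
the two are independent, and the whole distribution of $P$ is conserved. The task
is to obtain such independence on a general group, where Gaussians are not
available.

I use the ideal frames of \cite{APR,CP,CFPP}, with $G$ in place of the circle.
Device $j$, for $j=1,\dots,N$, has Hilbert space $L^2(G)$ with left Haar measure.
Its coordinate $y_j\in G$ is its placement, and $(U_j(g)v)(y)=v(g^{-1}y)$. The
devices start uncorrelated, with density kernels
$\rho_j(y,y')=\langle v_j(y'),v_j(y)\rangle$. Here $v_j$ is a wave function with
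values in an auxiliary space that carries no charge. Write
\[
w_j(y)=\rho_j(y,y),\qquad
\chi_j(g)=\tr\rho_jU_j(g)=\int\rho_j(g^{-1}y,y)\,dy .
\]
Targets, pointers and anything else make up a space $K$ with a unitary
representation $u$, so that $U=U_1\otimes\dots\otimes U_N\otimes u$.

Put $\yy=(y_1,\dots,y_N)$ and $g\yy=(gy_1,\dots,gy_N)$. The initial state of $K$
is a unit vector $\xi(\yy)$ with $\xi(g\yy)=u(g)\xi(\yy)$. It may be a fixed
invariant state, as in \cite{CP}, or the state $u(y_1)\psi$ of a particle carried
by the first device. An \emph{experiment} is any sequence of unitaries and
measurements on $K$, possibly adaptive, that are defined relative to the devices.
That is, its Kraus operators are functions of the placements with
$T(g\yy)=u(g)T(\yy)u(g)^\dagger$. These commute with $U(g)$. The branch with
outcome $x$ is then
\[
\Psi_x(\yy)=v_1(y_1)\otimes\dots\otimes v_N(y_N)\otimes\xi_x(\yy),
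\qquad \xi_x(g\yy)=u(g)\xi_x(\yy).
\]
The probability $p(x|\yy)=\|\xi_x(\yy)\|^2$ is invariant under $\yy\to g\yy$.
Since $u(g)\xi_x(g^{-1}\yy)=\xi_x(\yy)$, we have
\begin{equation}\label{branch}
\langle\Psi_x|U(g)|\Psi_x\rangle
=\int p(x|\yy)\prod_j\rho_j(g^{-1}y_j,y_j)\,d\yy .
\end{equation}
The initial value is $\prod_j\chi_j(g)$. Any invariant function with values in
$[0,1]$ occurs as $p(x|\yy)$ for a neutral two-state pointer. Hence the charges
are conserved in every outcome of every experiment if and only if
\begin{equation}\label{crit}
\int f(\yy)\prod_j\rho_j(g^{-1}y_j,y_j)\,d\yy
=\prod_j\chi_j(g)\int f(\yy)\prod_jw_j(y_j)\,d\yy
\end{equation}
for all $g$ and all bounded invariant $f$.

For $N=1$ an invariant function is constant, so \eqref{crit} always holds. This
is the common-frame mechanism of \cite{CP,CFPP}, with any subordinate frames
counted in $K$. For $N\ge2$ the condition is a real restriction on the states.

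Fix a Euclidean norm on the Lie algebra, invariant under conjugation if $G$ is
compact. Let $B_\delta=\{e^X:|X|<\delta\}$, and fix a sufficiently small
$\delta_0$. For $g=e^X$ near the identity $e$, put $g^{1/2}=e^{X/2}$. Two nearby
placements have the midpoint
\[
m(y,y')=(yy'^{-1})^{1/2}y'=m(y',y).
\]
Borrowing a term from optics \cite{CW}, call a state \emph{quasi-homogeneous} if
\begin{equation}\label{qh}
\rho(y,y')=w\big(m(y,y')\big)\,\chi(yy'^{-1}),
\end{equation}
where $\chi$ is real, smooth and supported in $B_{\delta_0}$, with
$\chi(g^{-1})=\chi(g)$ and $\chi(e)=1$. For such a state
\begin{equation}\label{shift}
\rho(g^{-1}y,y)=\chi(g)\,w(g^{-1/2}y).
\end{equation}
Thus $\chi(g)=\tr\rho U(g)$, and every charge has finite moments of all orders. A
kernel of the form \eqref{qh} is usually not positive, so the existence of these
states has to be proved.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group.

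(a) Let $w=e^{\ell}$ be a smooth probability density such that every derivative
of $\ell$ of positive order along right-invariant vector fields is bounded. Then
there is a quasi-homogeneous state with placement density $w$. If $G$ is compact,
$\chi$ can be taken to be a class function.

(b) Any number of uncorrelated devices in quasi-homogeneous states, alike or not,
conserve all charges exactly in every outcome of every experiment.
\end{theorem}

On a compact group every smooth positive density is allowed. On the Euclidean
group, with $y=(\mathbf a,R)$, one can take
$w\propto\exp[-\lambda(\sqrt{1+|\mathbf a|^2}-\tr R)]$, which is as sharp as
desired for large $\lambda$.\footnote{Sharp densities exist on every connected
$G$. Smooth the right-invariant distance from $e$ by left convolution with a
bump. The result $\phi_0$ has bounded derivatives of every positive order. Balls
grow at most exponentially in measure, so $e^{-\lambda\phi_0}$ is integrable for
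large $\lambda$. Now add to the exponent a large multiple of a bump near $e$.}

Recall that a kernel is \emph{positive} if all its finite matrices are positive
semidefinite. By the Schur product theorem, products and exponentials of positive
kernels are positive. The construction rests on the following lemma. Its last
sentence, needed only in Section 3, refers to functions of Gevrey order $s>1$,
whose derivatives of order $l$ are locally at most $C^{l+1}(l!)^s$.

\begin{lemma}
Let $\delta\le\delta_0$. Let $h(y,y')$ be a smooth real symmetric kernel that
vanishes unless $yy'^{-1}\in B_\delta$. Suppose that its derivatives of order $l$
along right-invariant unit vector fields are at most $C_l\delta^{-l}$, for all
$l\ge0$. Then there is a smooth real function $k(g)=k(g^{-1})$ such that
$h(y,y')+k(yy'^{-1})$ is a positive kernel. The second derivatives of $k$ at $e$
are at most $C\delta^{-2}$, where $C$ depends only on $G$ and the $C_l$. If $G$
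is compact, $k$ can be taken to be a class function, and of Gevrey order $s$ if
$h$ is.
\end{lemma}

\begin{proof}
Let $\eta(e^X)=\eta_0(|X|/\delta)$, where $\eta_0\ge0$ is a fixed smooth function
equal to $1$ on $[0,3]$ and to $0$ beyond $4$. Put
$\Theta(g)=\int\eta(ga)\eta(a)\,da$. Then $\Theta\ge c\,\delta^d$ on the closure
of $B_\delta$. Left invariance of the measure gives
$\int\eta(ya)\eta(y'a)\,da=\Theta(yy'^{-1})$. Therefore
\begin{equation}\label{patch}
h(y,y')=\delta^{-d}\!\int h_a(ya,y'a)\,da,\qquad
h_a(z,z')=\delta^d\eta(z)\eta(z')\frac{h(za^{-1},z'a^{-1})}{\Theta(zz'^{-1})},
\end{equation}
where $h_a=0$ for $zz'^{-1}\notin B_\delta$.

Use the coordinates $Z=\delta^{-1}\log z$. Right translations commute with
right-invariant derivatives, and the group law in these coordinates is smooth in
$\delta$ down to $\delta=0$. So each derivative of $h_a$ is bounded uniformly in
$a$ and $\delta$. Also $h_a$ is supported in $|Z|,|Z'|\le4$. Choose a bump
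$\zeta$ equal to $1$ for $|Z|\le4$ and supported in $|Z|<5$. A Fourier expansion
with period $10$ gives
\[
h_a(z,z')=\sum_{\nu,\nu'\in\mathbb Z^d}
c_{\nu\nu'}(a)\,e_\nu(z)\overline{e_{\nu'}(z')},
\qquad e_\nu(z)=\zeta(Z)e^{i\pi\nu\cdot Z/5}.
\]
The matrix $c_{\nu\nu'}(a)$ is Hermitian. The numbers
$b_\nu=\sum_{\nu'}\sup_a|c_{\nu\nu'}(a)|$ decrease faster than any power of
$|\nu|$, uniformly in $\delta$. Hence
$k_0(z,z')=\sum_\nu b_\nu e_\nu(z)\overline{e_\nu(z')}$ is smooth. For every $a$
the kernel $h_a+k_0$ is positive, because its coefficient matrix is diagonally
dominant. Define
\[
k(g)=\delta^{-d}\re\int k_0(ga,a)\,da .
\]
By left invariance, $k(yy'^{-1})=\delta^{-d}\re\int k_0(ya,y'a)\,da$. Together
with \eqref{patch}, this shows that $h+k$ is the real part of an integral of
positive kernels, and so is positive. It also shows that $k(g)=k(g^{-1})$. Each
derivative of $k_0$ costs a factor $\delta^{-1}$, and the integration region has
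measure $O(\delta^d)$. This gives the derivative bound.

If $G$ is compact, extend the supremum in $b_\nu$ over all the conjugate kernels
$h(b^{-1}yb,b^{-1}y'b)$, which obey the same bounds. Every conjugate of $k$ then
works for $h$, and so does their average. In the Gevrey case choose $\eta_0$ and
$\zeta$ of order $s$. The $h_a$ are then uniformly of order $s$, since $G$ is
compact and its group law is analytic. It follows that
$b_\nu\le Ce^{-c|\nu|^{1/s}}$, so $k_0$ and $k$ are of order
$s$.\footnote{I use the standard facts \cite{Rodino} that each Gevrey class with
$s>1$ contains bumps, is closed under products and analytic operations, and is
characterized for periodic functions by Fourier decay $e^{-c|\nu|^{1/s}}$.}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\beta_\delta$ be a radial bump equal to $1$ on $B_{\delta/2}$ and
supported in $B_\delta$. Let $\chi_\delta$ be the autocorrelation, formed like
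$\Theta$, of a radial bump supported in $B_{\delta/5}$, normalized so that
$\chi_\delta(e)=1$. Then $\chi_\delta$ is supported in $B_{\delta/2}$, and
$\chi_\delta(yy'^{-1})$ is a positive kernel. For compact $G$ it is a class
function. Put
\[
h(y,y')=\beta_\delta(yy'^{-1})
\Big[\ell\big(m(y,y')\big)-\tfrac12\ell(y)-\tfrac12\ell(y')\Big].
\]
We have $m(za,z'a)=m(z,z')a$. The functions $z\mapsto\ell(za)-\ell(a)$ and each
of their derivatives are bounded near $e$, uniformly in $a$. So the lemma applies
to $h$ and supplies a function $k$. Set $\chi=\chi_\delta\,e^{k-k(e)}$. Since
$\beta_\delta=1$ wherever $\chi_\delta\ne0$,
\[
w(m)\,\chi(yy'^{-1})
=e^{-k(e)}\sqrt{w(y)w(y')}\;e^{h(y,y')+k(yy'^{-1})}\;\chi_\delta(yy'^{-1}).
\]
This is a product of continuous positive kernels, so it can be written as
$\langle v(y'),v(y)\rangle$ with $v$ continuous. Its diagonal is $w$, so
$\int\|v\|^2=1$, and it is a state.

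(b) Insert \eqref{shift} in the left side of \eqref{crit}. If
$g\notin B_{\delta_0}$, both sides vanish. Otherwise the left side is
\[
\prod_j\chi_j(g)\int f(\yy)\prod_jw_j(g^{-1/2}y_j)\,d\yy .
\]
All the densities are displaced by the same element $g^{1/2}$. The substitution
$\yy\to g^{1/2}\yy$ removes the displacement and leaves $f$ and the measure
unchanged.
\end{proof}

No common frame enters this balance. If a common frame did in fact put the
devices into these states, tracing it out only averages their product state over
a common displacement. Such a displacement conjugates $g$ and leaves the mean of
$f$ unchanged, so \eqref{def} still holds for the devices and targets alone. The
need to include the common frame, found in \cite{CFPP}, therefore depends on the
states of the devices and is not forced by the network.

\section{Some Additional Considerations}

Theorem \ref{main} concerns totals. Three further questions are which device
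supplies which charge, how much exact conservation costs, and which device states
rule it out.

The first is the question raised by Collins and Popescu. Let $G$ be $SO(3)$ or
$SU(2)$, with a preparer $P$ and a measuring device $M$. The target is
finite-dimensional, has angular momentum $\mathbf S$, and starts in an invariant
state $|0\rangle$. The preparer applies $u(y_P)Vu(y_P)^\dagger$, where $V$ is a
unitary with $V|0\rangle=\psi$. This produces $\psi_P=u(y_P)\psi$. The device $M$
then measures $\nn\cdot\mathbf S$, where $\nn=y_M\mathbf e_z$ is its own $z$
axis. Let $\Pi_\mu$ be the projector onto $\nn\cdot\mathbf S=\mu$, and let
$\mathbb E$ denote the average over $w_P(y_P)w_M(y_M)$.

\begin{theorem}\label{cp}
Let $P$ and $M$ be in uncorrelated quasi-homogeneous states whose functions
$\chi_P,\chi_M$ are class functions. In every outcome $\mu$:

(a) every component of $\mathbf J_P+\mathbf J_M+\mathbf S$ has its initial
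distribution;

(b) $\nn\cdot\mathbf J_M$ has its initial distribution, and
$\nn\cdot\mathbf J_P$ has its initial distribution shifted by exactly $-\mu$;

(c) the mean angular momenta of the devices, initially zero, are given by
\begin{align*}
p_\mu\langle\mathbf J_P\rangle_\mu
 &=-\re\,\mathbb E\,\langle\psi_P|\Pi_\mu\mathbf S|\psi_P\rangle,\\
p_\mu\langle\mathbf J_M\rangle_\mu
 &=\re\,\mathbb E\,\langle\psi_P|\Pi_\mu\mathbf S(1-\Pi_\mu)|\psi_P\rangle .
\end{align*}
The vector averaged in the last line is perpendicular to $\nn$.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{main}. For (b), let $z_t$ be the rotation by $t$ about
$\mathbf e_z$. Then $g=y_Mz_ty_M^{-1}$ is the rotation by $t$ about $\nn$, and
$\chi_j(g)=\chi_j(z_t)$. The branch has $\xi_\mu=\Pi_\mu u(y_P)\psi$, which
depends on $y_M$ only through $\nn$.

The operator $e^{-it\nn\cdot\mathbf J_M}$ replaces $y_M$ by $y_Mz_t^{-1}$, which
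leaves $\xi_\mu$ unchanged. By \eqref{shift}, its expectation in $\Psi_\mu$ is
\[
\chi_M(z_t)\int w_P(y_P)\,w_M(y_Mz_t^{-1/2})\,p(\mu|\yy)\,d\yy
=\chi_M(z_t)\,p_\mu .
\]
The equality follows from the substitution $y_M\to y_Mz_t^{1/2}$, which preserves
$\nn$ and the Haar measure.

The operator $e^{-it\nn\cdot\mathbf J_P}$ replaces $y_P$ by $g^{-1}y_P$. This
multiplies $\xi_\mu$ by $e^{it\mu}$, because
$\Pi_\mu u(g^{-1})=e^{it\mu}\Pi_\mu$. Its expectation is
\[
e^{it\mu}\chi_P(z_t)\int w_P(g^{-1/2}y_P)\,w_M(y_M)\,p(\mu|\yy)\,d\yy
=e^{it\mu}\chi_P(z_t)\,p_\mu ,
\]
since rotating $y_P$ about $\nn$ does not change $p(\mu|\yy)$. The same
calculations before the experiment give $\chi_M(z_t)$ and $\chi_P(z_t)$.
Comparing characteristic functions proves (b).

For (c), the initial means vanish because each $\chi_j$ is even. For any
component $X$,
\[
\langle\Psi_\mu|e^{-itJ_{P,X}}|\Psi_\mu\rangle
=\chi_P(e^{tX})\int w_P(e^{-tX/2}y_P)\,w_M(y_M)\,
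\langle\psi_P|\Pi_\mu e^{itS_X}|\psi_P\rangle\,d\yy .
\]
Differentiate at $t=0$ and take imaginary parts. The derivatives of $\chi_P$ and
$w_P$ contribute only real terms, so the first formula results. The second
follows from (a) and
$p_\mu\langle\mathbf S\rangle_\mu
=\mathbb E\langle\psi_P|\Pi_\mu\mathbf S\Pi_\mu|\psi_P\rangle$.
Finally, $\Pi_\mu(\nn\cdot\mathbf S)(1-\Pi_\mu)=0$.
\end{proof}

This is the conjectured division, with $z$ understood as the axis of the
measuring device. It is exact at any finite sharpness. For example, prepare a
spin one along $x$. As both devices become sharply aligned with the coordinate
axes, the means in the outcome $\mu$ tend to
\[
\langle\mathbf S\rangle_\mu=(0,0,\mu),\qquad
\langle\mathbf J_P\rangle_\mu=(-1,0,-\mu),\qquad
\langle\mathbf J_M\rangle_\mu=(1,0,0).
\]
The preparer supplies the measured component, and the measuring device absorbs
the transverse one.

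The second question is the cost. Multiplying by $e^{k-k(e)}$ adds charge
fluctuations, and one might expect them to be much larger than the uncertainty
principle requires. Let $G$ be compact, with a faithful finite-dimensional
unitary representation $R$ and the metric $|X|^2=c\tr R(X)^\dagger R(X)$, where
$c>0$. Let $\theta(y)$ be the distance from $e$, and let $\mathbf J^2=-\Delta$.
For $SO(3)$, with rotation matrices and $c=\frac12$, these are the rotation angle
and the usual squared angular momentum.

\begin{theorem}\label{cost}
Any sequence of device states with $\langle\theta^2\rangle\to0$ satisfies
\[
\liminf\,\langle\theta^2\rangle\langle\mathbf J^2\rangle\ge d^2/4 .
\]
There is such a sequence of quasi-homogeneous states, with class functions
$\chi$, for which the product tends to $d^2/4$.
\end{theorem}

\begin{proof}
Put $\phi(y)=c\,\re\tr[1-R(y)]$. Its second derivative along the geodesic
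$e^{tX}y$ is $\phi''_y(X)=-c\,\re\tr R(X)^2R(y)$. Hence
$|\phi''_y(X)|\le|X|^2$, with $\phi''_e(X)=|X|^2$ at the unique minimum $e$. It
follows that $|\nabla\phi|\le\theta$ and $\Delta\phi\ge d-C\theta^2$. The usual
integration by parts gives
\[
d-C\langle\theta^2\rangle\le\langle\Delta\phi\rangle
=-2\re\int\langle v,\nabla\phi\cdot\nabla v\rangle
\le2\langle\theta^2\rangle^{1/2}\langle\mathbf J^2\rangle^{1/2},
\]
which is the lower bound.

For the construction take $w\propto e^{-\lambda\phi}$. Laplace's method gives
$\lambda\langle\theta^2\rangle\to d$ as $\lambda\to\infty$. Fix $\epsilon>0$. The
form $\frac18[(1+\epsilon)|X|^2-\phi''_y(X)]$ is a smooth Riemannian metric on
$G$. By Nash's theorem \cite{Nash}, every such metric on a compact manifold is
induced by a smooth map $F$ into some Euclidean space. Write $y=e^{X/2}m$ and
$y'=e^{-X/2}m$, and define
\[
r(y,y')=\tfrac12\phi(y)+\tfrac12\phi(y')-\phi(m)
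-\tfrac18(1+\epsilon)|X|^2+|F(y)-F(y')|^2 .
\]
This is smooth and even in $X$, and its quadratic terms cancel. So $r=O(|X|^4)$,
and $\delta^{-4}\beta_\delta r$ satisfies the hypotheses of the lemma with
constants independent of $\delta$. We obtain a class function $k$ such that
$\beta_\delta r+k$ is positive and $\Delta k(e)=O(\delta^2)$. Set
\[
\chi(e^X)=\chi_\delta(e^X)
\exp\Big[-\tfrac18(1+\epsilon)\lambda|X|^2+\lambda k(e^X)-\lambda k(e)\Big].
\]
Then
\[
w(m)\,\chi=e^{-\lambda k(e)}\sqrt{w(y)w(y')}\;
e^{-\lambda|F(y)-F(y')|^2}\,e^{\lambda(\beta_\delta r+k)}\,\chi_\delta .
\]
Every factor is a positive kernel, including the Gaussian one, so this is a
quasi-homogeneous state. It has
\[
\langle\mathbf J^2\rangle=-\Delta\chi(e)
=\tfrac14(1+\epsilon)d\lambda+O(\lambda\delta^2)+O(\delta^{-2}).
\]
With $\delta=\lambda^{-1/4}$ the product tends to $(1+\epsilon)d^2/4$. A diagonal
sequence with $\epsilon\to0$ completes the proof.
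\end{proof}

The third question is whether more familiar states would do as well. Keep $G$
compact. Let $g_t$ be a one-parameter subgroup of period $2\pi$, with
integer-valued charge $Q_j$ on device $j$. Let $R$ now be a finite-dimensional
unitary representation with $R(g_t)=e^{-itL}$, where $L$ has an odd eigenvalue.
Call a device \emph{oriented} if the matrix $W_j=\int R(y)w_j(y)\,dy$ is
invertible. For $SO(3)$ take $Q=J_z$ and the rotation matrices. Since
$\|R-1\|\le\theta$, any device whose mean angular error is below one radian is
oriented.

\begin{theorem}\label{tails}
(a) Suppose that the uncorrelated devices include three oriented ones, or two
oriented ones in the same state, with
$\operatorname{Prob}(Q_j=q)\le Ce^{-c|q|}$ for some $C,c>0$. Then conservation
fails in some outcome of some experiment.

(b) For every $0<\alpha<1$ and every positive real-analytic density $w$, there is
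a quasi-homogeneous state with density $w$ and
$\operatorname{Prob}(Q=q)\le Ce^{-c|q|^\alpha}$ for some $C,c>0$.
\end{theorem}

\begin{proof}
(a) Let $Y$ be multiplication by the matrix $R(y)$. For the devices in question
define
\[
A_j(t)=\langle v_j|Ye^{-itQ_j}|v_j\rangle,\qquad
\tilde A_j(t)=\langle v_j|Y^\dagger e^{-itQ_j}|v_j\rangle,
\]
and write $\chi_j(t)$ for $\chi_j(g_t)$. These functions have period $2\pi$.
Their Fourier coefficients are bounded by $\operatorname{Prob}(Q_j=q)^{1/2}$, so
they are analytic in a strip about the real axis. The relation
$e^{itQ_j}Ye^{-itQ_j}=e^{-itL}Y$ gives $\tilde A_j(t)=A_j(-t)^\dagger e^{itL}$
for real $t$. Hence $\tilde A_j(t)=A_j(-\bar t\,)^\dagger e^{itL}$ throughout the
strip.

Assume \eqref{crit}, and take for $f$ the entries of $R(y_i)^\dagger R(y_j)$,
with $i\ne j$. For small real $t$ the factors belonging to all other devices are
nonzero and cancel. This leaves
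\begin{equation}\label{pair}
A_i(-\bar t\,)^\dagger e^{itL}A_j(t)=\chi_i(t)\chi_j(t)\,W_i^\dagger W_j ,
\end{equation}
which extends to the strip by analyticity.

Now put $t=\pi+i\tau$, with $\tau$ real. Then $-\bar t=t-2\pi$, and each
$\chi_j(t)$ is real. Zeros are isolated, so we can choose a small $\tau$ at which
none of these $\chi_j(t)$ vanishes. The matrix $D=e^{itL}=(-1)^Le^{-\tau L}$ is
Hermitian and has a negative eigenvalue. With
$\Gamma_j=A_j(t)W_j^{-1}/\chi_j(t)$, equation \eqref{pair} becomes
\[
\Gamma_i^\dagger D\,\Gamma_j=1\qquad(i\ne j).
\]
For three devices this gives $\Gamma_1=(\Gamma_3^\dagger D)^{-1}=\Gamma_2$. For
two devices in the same state, $\Gamma_1=\Gamma_2$ holds already. In both cases
$\Gamma_1^\dagger D\,\Gamma_1=1$. Then $D$ is positive definite, a contradiction.

(b) In the proof of Theorem \ref{main}(a), choose all bumps of Gevrey order
$s=1/\alpha$. Then $h$, $k$ and $\chi$ are of that order. The probabilities of
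$Q$ are the Fourier coefficients of $\chi(g_t)$, so they have the stated decay.
\end{proof}

Part (a) excludes Gaussian tails and bounded angular momentum, however large the
devices are. For $SO(3)$ the failure occurs in a Stern--Gerlach experiment. The
entries of $R(y_i)^\dagger R(y_j)$ are the mean results for a spin one that is
polarized along an axis of one device and measured along an axis of the other.

The hypothesis on the number of devices cannot simply be dropped. On the circle,
take $0<a<1$ and give one device amplitudes proportional to $a^q$ for $q\ge0$,
and the other amplitudes proportional to $a^{-q}$ for $q\le0$. Summing a
geometric series shows that the joint density of the total charge $q$ and the
relative angle $r$ is proportional to $a^{2|q|}/|1-a^2e^{ir}|^2$. This
factorizes, so \eqref{crit} holds.\footnote{This is an amplitude version of the
classical independence of the minimum and the difference of two geometric random
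variables.} I do not know whether such an unlike oriented pair exists for
$SO(3)$.

The scope of the model should be kept in view. As in \cite{APR,CP,CFPP}, the
devices act as frames and their free motion during the experiment is neglected.
Some restriction on the interactions is unavoidable, since a direct measurement
of the total $\mathbf J^2$ respects the symmetry and yet changes any distribution
of $\mathbf J^2$ that is not already sharp. Energy with a ground state is not
covered, because an ideal clock has a spectrum unbounded below. The theorems
answer the objection of \cite{OSW} about noncommuting charges. They do not
address its objections that the frame interaction is postulated, and that a
conserved distribution is not a definite conserved value.

Several ingredients come from earlier work. The restrictions that conservation
laws place on measurements go back to Wigner, Araki and Yanase \cite{Wigner,AY},
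and the exchange of charge with a quantum frame to Aharonov and Kaufherr
\cite{AK}. The expression for the preparer's recoil as a weak value, which
reappears in Theorem \ref{cp}(c), is found for the circle in \cite{APR}.
Outcome-dependent shifts of mean energy are studied in \cite{RJ}, and frames that
store noncommuting charges separately in \cite{PSSW}. Kernels of the form
\eqref{qh} on flat space are the quasi-homogeneous sources of Carter and Wolf
\cite{CW}. Midpoints on Lie groups were used to define Wigner functions in
\cite{MACS,MR}. Exponentiating kernels to obtain positivity is a classical device
\cite{Schoenberg}, and the comparison of three systems in Theorem \ref{tails}
follows the idea of Kotlarski's lemma \cite{Kotlarski}. To my knowledge, the
construction of positive midpoint states on a general Lie group, and the
conservation theorems drawn from it, are new.

\section{Summary}

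When several uncorrelated devices take part in an experiment, conservation in
each outcome is equivalent to the independence of the total charges from the
relative placements of the devices. Conservative interactions do not guarantee
this. It fails for any three oriented devices, or two identical ones, whose
angular momenta have exponential tails.

For every connected Lie group, however, there are arbitrarily sharp device states
for which the independence is exact. The same states work for any number of
devices, for every experiment that uses them as frames, and for all the charges
together. No common frame has to be counted. In a spin measurement the preparer
supplies the measured component and the measuring device exchanges the transverse
ones, as Collins and Popescu conjectured. For compact groups the variance needed
is asymptotically the least that the uncertainty principle allows, and any tail
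exponent below one can be reached.

\end{document}
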